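\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sz}{\mathscr{S}_0(\mathbb{R}^n)}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathrm{i}}

\title[Multilinear Fourier multipliers on Hardy spaces]{A short proof of the Hardy space estimate for multilinear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 42B25, 42B30}
\keywords{Multilinear multipliers, Hardy spaces, vanishing moments}

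\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Park that a trilinear Fourier multiplier operator with sharp Sobolev regularity and vanishing moments maps $H^{p_1}\times H^{p_2}\times H^{p_3}$ into $H^p$ for $0<p\le 1$. One local $L^2$ estimate for compactly supported kernels covers all exponents at once. The argument is the same for $m$-linear operators, so it also gives the result for every $m\ge 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded function $\sigma$ on $\Rn$ defines the multiplier operator $T_\sigma f:=(\sigma\wh f\,)^{\vee}$, where $\wh f(\xi):=\int f(x)e^{-2\pi\ii x\cdot\xi}\,dx$. Let $\psi$ be the Littlewood--Paley function of Section \ref{sec:hardy}, and let $L^2_s$ be the Sobolev space with norm $\|(1+4\pi^2|\cdot|^2)^{s/2}\wh F\|_{L^2}$. By H\"ormander's theorem \cite{Ho}, $T_\sigma$ is bounded on $L^p(\Rn)$, $1<p<\infty$, if the functions $\sigma(2^k\cdot)\wh\psi$ are uniformly bounded in $L^2_s(\Rn)$ for some $s>n/2$.

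For $p\le1$ one works with Hardy spaces. Fix $\phi\in C_c^\infty(\Rn)$ with nonzero integral. A tempered distribution $f$ belongs to $H^p(\Rn)$ if
$$\|f\|_{H^p}:=\Big\|\sup_{l\in\Z}\big|2^{ln}\phi(2^l\cdot)\ast f\big|\Big\|_{L^p}<\infty .$$
This space equals $L^p(\Rn)$ when $p>1$. For $p<\infty$, a dense subspace is the class $\Sz$ of Schwartz functions all of whose moments vanish. Calder\'on and Torchinsky carried H\"ormander's theorem over to this setting.

\begin{known}[\cite{CT}]\label{thmA}
If $0<p\le1$ and $s>n/p-n/2$, then every $f\in\Sz$ satisfies
$$\|T_\sigma f\|_{H^p}\lesssim\sup_{k\in\Z}\big\|\sigma(2^k\cdot)\wh\psi\big\|_{L^2_s(\Rn)}\|f\|_{H^p}.$$
\end{known}

Now let $m\ge2$. To a bounded function $\sigma$ of $\vec\xi=(\xi_1,\dots,\xi_m)\in(\Rn)^m$ we attach the operator
$$T_\sigma(f_1,\dots,f_m)(x):=\int_{(\Rn)^m}\sigma(\vec\xi\,)\,\wh{f_1}(\xi_1)\cdots\wh{f_m}(\xi_m)\,e^{2\pi\ii x\cdot(\xi_1+\dots+\xi_m)}\,d\vec\xi$$
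and the quantity
$$\LL^2_s[\sigma]:=\sup_{k\in\Z}\big\|\sigma(2^k\cdot)\wh\Psi\big\|_{L^2_s((\Rn)^m)}.$$
Here $\wh\Psi$ is smooth, supported in $\{1/2\le|\vec\xi\,|\le2\}$, and satisfies $\sum_k\wh\Psi(2^{-k}\vec\xi\,)=1$ away from the origin. The theory of these operators goes back to Coifman and Meyer \cite{CM}. Tomita \cite{To} proved an analogue of H\"ormander's theorem for them, and sharp results on Hardy spaces under product type Sobolev conditions followed in \cite{MT,GN,GMNT}. For the standard Sobolev condition, the following is known.

\begin{known}[\cite{LHH}]\label{thmB}
Let $0<p_1,\dots,p_m\le\infty$ and $1/p=1/p_1+\dots+1/p_m>0$. Assume that
\begin{equation}\label{regularity}
s>\frac{mn}2\qquad\text{and}\qquad\frac1p-\frac12<\frac sn+\sum_{i\in J}\Big(\frac1{p_i}-\frac12\Big)\quad\text{for every }J\subset\{1,\dots,m\}.
\end{equation}
Then $\|T_\sigma(f_1,\dots,f_m)\|_{L^p}\lesssim\LL^2_s[\sigma]\prod_{i=1}^m\|f_i\|_{H^{p_i}}$ for $f_1,\dots,f_m\in\Sz$.
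\end{known}

Condition \eqref{regularity} is sharp up to the cases of equality \cite{GHH}. Replacing the target $L^p$ by $H^p$, $p\le1$, requires cancellation, and the natural hypothesis is
\begin{equation}\label{moments}
\int_{\Rn}x^\alpha\,T_\sigma(f_1,\dots,f_m)(x)\,dx=0\qquad\text{for }|\alpha|\le\frac np-n,\quad f_1,\dots,f_m\in\Sz .
\end{equation}
Grafakos, Nakamura, Nguyen, and Sawano \cite{GNNS1,GNNS2} obtained bounds into $H^p$ from a hypothesis of this kind for symbols with many derivatives. Lee and Park reached the regularity \eqref{regularity} in the trilinear case.

\begin{known}[{\cite[Theorem 1]{LP1}}]\label{thmC}
Let $m=3$, $0<p_1,p_2,p_3<\infty$, and $1/p=1/p_1+1/p_2+1/p_3\ge1$. If \eqref{regularity} and \eqref{moments} hold, then for $f_1,f_2,f_3\in\Sz$,
$$\|T_\sigma(f_1,f_2,f_3)\|_{H^p}\lesssim\LL^2_s[\sigma]\,\|f_1\|_{H^{p_1}}\|f_2\|_{H^{p_2}}\|f_3\|_{H^{p_3}}.$$
\end{known}

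Their proof divides the exponents into eight regions. Three of the regions and some endpoints are treated by fourteen pointwise lemmas, which rest on atomic decompositions, $\varphi$-transforms, and shifted maximal functions. The other regions are reached by complex interpolation. Theorem \ref{thmB} and an estimate from \cite{GMNT} are used along the way. The method also covers $m=2$, but it breaks down for $m\ge4$; see \cite[Appendices A and B]{LP1}. In a second paper \cite{LP2}, Lee and Park treated general $m$ when all $p_i\le1$, again by means of atoms.

Our purpose is to give a direct proof of Theorem \ref{thmC} that needs none of these tools and treats all exponents together. The number of functions plays no role in it, so we state the result for every $m$.

\begin{theorem}\label{main}
Let $m\ge2$, $0<p_1,\dots,p_m<\infty$, and $1/p=1/p_1+\dots+1/p_m\ge1$. Assume that $s$ satisfies \eqref{regularity}, that $\LL^2_s[\sigma]<\infty$, and that \eqref{moments} holds. Then for $f_1,\dots,f_m\in\Sz$,
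$$\|T_\sigma(f_1,\dots,f_m)\|_{H^p}\lesssim\LL^2_s[\sigma]\prod_{i=1}^m\|f_i\|_{H^{p_i}}.$$
\end{theorem}

The case $m=3$ is exactly Theorem \ref{thmC}. As in that theorem, all $p_i$ are finite; we do not consider the endpoints $p_i=\infty$ that occur in some other statements of \cite{LP1}. We know of no earlier proof for $m\ge4$ when some $p_i$ exceeds $1$.

The idea is to decompose the kernel in space, instead of the functions $f_i$. At frequency $1$, we write the kernel as a sum of pieces supported in balls of radius about $R=1,2,4,\dots$, with $L^2$ norm $O(R^{-s})$, each of which keeps the cancellation (Proposition \ref{prop:blocks}). We measure the output of a piece by its $L^2$ averages over balls of the \emph{same} radius $R$ (Proposition \ref{prop:local}). Bounding the $i$-th input by a maximal function costs $R^{n/t_i}$, where $t_i<\min\{p_i,2\}$. If $\sum_i1/t_i\ge(m+1)/2$, an inequality of Young type applies and the averaging gains $R^{-n/2}$. The pieces can therefore be summed when $s>\sum_in/t_i-n/2$, and such $t_i$ exist precisely under \eqref{regularity}.

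The only results quoted in the proof are the classical facts in Sections \ref{sec:hardy} and \ref{sec:max}. Several other steps, although proved here, adapt known ideas. Lemma \ref{lem:average} is a form of a lemma of Grafakos and Kalton \cite[Lemma 2.1]{GK}, which is also used in \cite{LP2}; we prove it by the level set argument for area integrals from \cite{FS2,CMS}. Section \ref{sec:cancel} is a version, for rough symbols, of the observation in \cite{GNNS2} that vanishing moments force $\sigma$ and some of its derivatives to vanish on $\xi_1+\dots+\xi_m=0$. The truncation in Section \ref{sec:truncate} is the one that splits a molecule into atoms \cite{TW}. The last step of Section \ref{sec:local} is modeled on maximal estimates of Peetre \cite{Pe} and of Frazier and Jawerth \cite{FJ}. Local $L^2$ norms were used for multilinear pseudo-differential operators in \cite{KMT}.

\subsection*{Notation}
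We write $B(x,\rho)$ for the ball with center $x$ and radius $\rho$, and
$$\Av_\rho h(x):=\Big(\frac1{|B(x,\rho)|}\int_{B(x,\rho)}|h(y)|^2\,dy\Big)^{1/2},\qquad D_jh(x):=h(2^{-j}x).$$
The integer part of $a$ is $[a]$. Constants implied by $\lesssim$ and $\sim$ depend only on $m$, $n$, the exponents, and the fixed cutoff functions.

\section{Preliminaries}

\subsection{Hardy spaces}\label{sec:hardy}
Fix a Schwartz function $\theta$ on $\Rn$ with $\wh\theta(\xi)=1$ for $|\xi|\le1$ and $\wh\theta(\xi)=0$ for $|\xi|\ge2$. Set $\wh\psi:=\wh\theta-\wh\theta(2\,\cdot)$, $\psi_j:=2^{jn}\psi(2^j\cdot)$, and
$$\Ga_jf:=2^{jn}\theta(2^j\cdot)\ast f,\qquad\La_jf:=\psi_j\ast f=\Ga_jf-\Ga_{j-1}f.$$
The maximal and square function characterizations of Hardy spaces give
\begin{equation}\label{LP}
\Big\|\sup_{j\in\Z}|\Ga_jf|\Big\|_{L^q}\lesssim\|f\|_{H^q}\sim\big\|\{\La_jf\}_{j\in\Z}\big\|_{L^q(\ell^2)},\qquad0<q<\infty,\quad f\in L^2(\Rn).
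\end{equation}
See \cite{FS2}, \cite[Sections 2.1 and 2.2]{Gr}, and \cite[Section 5.2.4]{Tr}. The assumption $f\in L^2$ removes the usual ambiguity modulo polynomials.

\subsection{Maximal inequalities}\label{sec:max}
Let $\MM$ be the centered Hardy--Littlewood maximal operator over balls, and put $\MM_tf:=(\MM(|f|^t))^{1/t}$ for $t>0$. The operator $\MM$ is of weak type $(1,1)$, and $\MM_t$ is bounded on $L^q$ for $t<q$. The Fefferman--Stein inequality \cite{FS1} states that
\begin{equation}\label{FS}
\big\|\{\MM_tf_j\}_j\big\|_{L^q(\ell^2)}\lesssim\big\|\{f_j\}_j\big\|_{L^q(\ell^2)},\qquad0<t<\min\{q,2\},\quad q<\infty .
\end{equation}

Let $f$ be a Schwartz function with $\wh f$ supported in $\{|\xi|\le2\}$. Peetre's inequality (\cite{Pe}, \cite[Theorem 1.3.1]{Tr}) says that $|f(x-y)|\lesssim(1+|y|)^{n/t}\MM_tf(x)$ for all $x,y\in\Rn$. It follows that
\begin{equation}\label{Peetre}
\|f\|_{L^q(B(x,R))}\lesssim R^{n/t}\MM_tf(x),\qquad R\ge1,\quad t\le q\le\infty .
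\end{equation}
Indeed, Peetre's inequality gives the case $q=\infty$, the definition of $\MM_t$ gives $q=t$, and H\"older's inequality gives the rest.

\subsection{Local averages}
For $p<2$, a square function is controlled in $L^p$ by local $L^2$ averages of its terms, however large the balls are.

\begin{lemma}\label{lem:average}
Let $0<p<2$. For all measurable functions $h_j$ and all radii $\rho_j>0$,
$$\big\|\{h_j\}_j\big\|_{L^p(\ell^2)}\le C_{n,p}\big\|\{\Av_{\rho_j}h_j\}_j\big\|_{L^p(\ell^2)}.$$
\end{lemma}

\begin{proof}
Put $H:=(\sum_j|h_j|^2)^{1/2}$ and $S:=(\sum_j(\Av_{\rho_j}h_j)^2)^{1/2}$. For $\lambda>0$ let $E:=\{S>\lambda\}$ and $E^*:=\{\MM\chi_E>1/2\}$, so that $|E^*|\lesssim|E|$. By Tonelli's theorem,
$$\int_{\Rn\setminus E}S^2=\sum_j\int_{\Rn}|h_j(y)|^2\,\frac{|B(y,\rho_j)\setminus E|}{|B(y,\rho_j)|}\,dy\ge\frac12\int_{\Rn\setminus E^*}H^2 .$$
Chebyshev's inequality now gives $|\{H>\lambda\}|\lesssim|\{S>\lambda\}|+\lambda^{-2}\int_{\{S\le\lambda\}}S^2$. Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Since $p<2$, both terms on the right produce a constant multiple of $\|S\|_{L^p}^p$.
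\end{proof}

\section{Proof of Theorem \ref{main}: Reduction to compactly supported kernels}

We normalize $\LL^2_s[\sigma]=1$. Since $s>mn/2$, the Sobolev embedding shows that $\sigma$ is bounded.

\subsection{Choice of exponents}
Taking $J=\{i:p_i>2\}$ in \eqref{regularity}, we see that $s/n+1/2$ exceeds both $(m+1)/2$ and $\sum_i\max\{1/p_i,1/2\}$. Hence there are numbers $t_1,\dots,t_m$ with
$$0<t_i<\min\{p_i,2\},\qquad\frac{m+1}2\le\sum_{i=1}^m\frac1{t_i}<\frac sn+\frac12 .$$
By continuity, there are also $q_1,\dots,q_m$ with
\begin{equation}\label{qi}
t_i\le q_i\le2,\qquad\sum_{i=1}^m\frac1{q_i}=\frac{m+1}2 .
\end{equation}
Let $N:=[n/p-n]$, choose $t$ with $n/(N+n+1)<t<p$, and put
$$\kappa:=\sum_{i=1}^m\frac n{t_i}-\frac n2,\qquad\delta:=N+1+n-\frac nt .$$
These numbers are fixed from now on. They satisfy $t<1$, $\delta>0$, and
\begin{equation}\label{order}
s>\kappa>\frac np-\frac n2\ge N+\frac n2 .
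\end{equation}

\subsection{Two propositions}
We write kernels in coordinates adapted to the diagonal of $(\Rn)^m$. Let $v\in\Rn$ and $u=(u_2,\dots,u_m)\in(\Rn)^{m-1}$, and set $u_1:=0$. For $K\in L^2((\Rn)^m)$ define
$$U_K(f_1,\dots,f_m)(x):=\iint K(v,u)\prod_{i=1}^mf_i(x-v-u_i)\,dv\,du .$$
The linear map $(v,u)\mapsto(v,v+u_2,\dots,v+u_m)$ has determinant $1$, so
\begin{equation}\label{trivial}
\|U_K(f_1,\dots,f_m)\|_{L^\infty}\le\|K\|_{L^2}\prod_{i=1}^m\|f_i\|_{L^2}.
\end{equation}
For $R\ge1$, we call $K\in L^2$ an \emph{$R$-block} if it is supported in $\{|v|\le R,\ |u|\le R\}$ and
\begin{equation}\label{cancel}
\int_{\Rn}v^\alpha K(v,u)\,dv=0\qquad\text{for }|\alpha|\le N\text{ and almost every }u .
\end{equation}

To localize $\sigma$, let
$$\Theta(\vec\xi\,):=\prod_{i=1}^m\wh\theta(\xi_i/2)-\prod_{i=1}^m\wh\theta(4\xi_i).$$
This function is smooth, has compact support away from the origin, and equals $1$ when $1/2\le\max_i|\xi_i|\le2$. For $j\in\Z$ put
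$$\sigma_j:=\sigma(2^j\cdot)\,\Theta,\qquad K_j(v,u):=\sigma_j^\vee(v,v+u_2,\dots,v+u_m),$$
so that $T_{\sigma_j}=U_{K_j}$. We have $\sigma_j=\sum_{|k|\le C}\Theta\,\sigma(2^j\cdot)\wh\Psi(2^{-k}\cdot)$ with $C=C(m)$. Fixed dilations and multiplication by $\Theta$ are bounded on $L^2_s$, and therefore
\begin{equation}\label{weighted}
\big\|(1+|v|+|u|)^sK_j\big\|_{L^2}\sim\|\sigma_j\|_{L^2_s}\lesssim1\qquad\text{uniformly in }j .
\end{equation}

Theorem \ref{main} will be deduced from the following two statements.

\begin{proposition}\label{prop:blocks}
For each $j\in\Z$ we have $K_j=\sum_{r=0}^\infty K_{j,r}$ in $L^2$, where $K_{j,r}$ is a $2^r$-block and $\|K_{j,r}\|_{L^2}\lesssim2^{-rs}$.
\end{proposition}

\begin{proposition}\label{prop:local}
Let $K$ be an $R$-block. Let $f_1,\dots,f_m$ be Schwartz functions whose Fourier transforms are supported in $\{|\xi|\le2\}$, and put $F:=\prod_{i=1}^m\MM_{t_i}f_i$. Then for all $l\in\Z$ and $x\in\Rn$,
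$$\Av_R\big(\La_{-l}U_K(f_1,\dots,f_m)\big)(x)\lesssim\big(1+2^l/R\big)^{-\delta}R^\kappa\|K\|_{L^2}\,\MM_tF(x).$$
\end{proposition}

They are proved in Sections \ref{sec:blocks} and \ref{sec:local}. We first show how they imply the theorem.

\subsection{Summation of the pieces}
Let $f_i\in\Sz$ with $\|f_i\|_{H^{p_i}}=1$. The Fourier transform of $T_\sigma(f_1,\dots,f_m)$ is bounded by a multiple of $|\wh{f_1}|\ast\dots\ast|\wh{f_m}|$. Thus $T_\sigma(f_1,\dots,f_m)$ lies in $L^2$, and \eqref{LP} applies to it.

For $\vec\xi\ne0$, the product $\prod_i\wh\theta(2^{-j}\xi_i)$ tends to $1$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Telescoping in $j$, and changing one factor at a time, we obtain
$$T_\sigma(f_1,\dots,f_m)=\sum_{\nu=1}^m\sum_{j\in\Z}T_\sigma\big(\Ga_{j-1}f_1,\dots,\Ga_{j-1}f_{\nu-1},\La_jf_\nu,\Ga_jf_{\nu+1},\dots,\Ga_jf_m\big).$$
The series converge uniformly, by dominated convergence on the Fourier side. Fix $\nu$ and write the $j$-th term as $h_j=T_\sigma(f_{1,j},\dots,f_{m,j})$. By \eqref{LP}, it suffices to prove
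\begin{equation}\label{goal}
\Big\|\Big\{\sum_{j\in\Z}\La_kh_j\Big\}_{k\in\Z}\Big\|_{L^p(\ell^2)}\lesssim1 .
\end{equation}

Put $F_j:=\prod_i\MM_{t_i}f_{i,j}$. Since $t<p$ and $t_i<\min\{p_i,2\}$, H\"older's inequality, \eqref{FS}, and \eqref{LP} give
\begin{equation}\label{Fj}
\begin{aligned}
\big\|\{\MM_tF_j\}_j\big\|_{L^p(\ell^2)}&\lesssim\big\|\{F_j\}_j\big\|_{L^p(\ell^2)}\\
&\le\big\|\{\MM_{t_\nu}\La_jf_\nu\}_j\big\|_{L^{p_\nu}(\ell^2)}\prod_{i\ne\nu}\Big\|\MM_{t_i}\Big(\sup_j|\Ga_jf_i|\Big)\Big\|_{L^{p_i}}\lesssim1 .
\end{aligned}
\end{equation}

Each $D_jf_{i,j}$ has Fourier support in $\{|\xi|\le2\}$, and $D_jf_{\nu,j}$ has Fourier support in $\{1/2\le|\xi|\le2\}$. As $\Theta=1$ on the product of these supports, we have $D_jh_j=U_{K_j}(D_jf_{1,j},\dots,D_jf_{m,j})$. Proposition \ref{prop:blocks} and \eqref{trivial} yield the uniformly convergent expansion
$$h_j=\sum_{r=0}^\infty h_{j,r},\qquad\text{where}\quad D_jh_{j,r}:=U_{K_{j,r}}(D_jf_{1,j},\dots,D_jf_{m,j}).$$
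Apply Proposition \ref{prop:local} with $R=2^r$ and undo the dilation, which commutes with the maximal operators. This gives
$$\Av_{2^{r-j}}\big(\La_{j-l}h_{j,r}\big)\lesssim2^{-(s-\kappa)r}(1+2^{l-r})^{-\delta}\,\MM_tF_j .$$
By Lemma \ref{lem:average} and \eqref{Fj}, it follows that
\begin{equation}\label{piece}
\big\|\{\La_{j-l}h_{j,r}\}_{j\in\Z}\big\|_{L^p(\ell^2)}\lesssim2^{-(s-\kappa)r}(1+2^{l-r})^{-\delta}.
\end{equation}

Finally, $\wh{h_j}$ is supported in $\{|\xi|\le m2^{j+1}\}$, so $\La_{j-l}h_j=0$ for $l<-m$. Hence
$$\sum_{j\in\Z}\La_kh_j=\sum_{l=-m}^\infty\sum_{r=0}^\infty\La_kh_{k+l,r}.$$
The functional $\|\cdot\|^p_{L^p(\ell^2)}$ is subadditive because $p\le1$. By \eqref{piece}, the $p$-th power of the left side of \eqref{goal} is at most a constant times
$$\sum_{r=0}^\infty2^{-(s-\kappa)rp}\sum_{l=-m}^\infty(1+2^{l-r})^{-\delta p}\lesssim\sum_{r=0}^\infty(r+1)\,2^{-(s-\kappa)rp}<\infty .$$
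This proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\section{Auxiliary lemmas}

Two elementary estimates are needed for Proposition \ref{prop:local}. The first is an inequality of Young type.

\begin{lemma}\label{lem:young}
Let $q_1,\dots,q_m$ be as in \eqref{qi}. For every $K\in L^2((\Rn)^m)$,
$$\|U_K(f_1,\dots,f_m)\|_{L^2}\le\|K\|_{L^2}\prod_{i=1}^m\|f_i\|_{L^{q_i}}.$$
\end{lemma}

\begin{proof}
We may assume that each $w_i:=|f_i|^{q_i}$ has integral $1$. The numbers $a_i:=2/q_i-1$ are nonnegative with sum $1$, and $|f_i|=w_i^{a_i/2}w_i^{1/2}$. Since $\iint\prod_iw_i(x-v-u_i)\,dv\,du=1$, the Cauchy--Schwarz inequality gives
$$|U_K(f_1,\dots,f_m)(x)|^2\le\iint|K(v,u)|^2\prod_{i=1}^mw_i(x-v-u_i)^{a_i}\,dv\,du .$$
By H\"older's inequality, the integral in $x$ of the last product is at most $1$.
\end{proof}

The second is the usual gain from vanishing moments. For $L>0$ let
$$\omega_L(y):=L^{-n}(1+|y|/L)^{-n/t-1}.$$

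\begin{lemma}\label{lem:taylor}
Let $b\in L^1(\Rn)$ be supported in $\{|v|\le R\}$, with $\int v^\alpha b(v)\,dv=0$ for $|\alpha|\le N$. Then for $l\in\Z$ and $L=2^l$,
$$|\psi_{-l}\ast b|\lesssim(1+L/R)^{-N-1}\,\omega_L\ast|b| .$$
\end{lemma}

\begin{proof}
We have $|\partial^\alpha\psi_{-l}|\lesssim L^{-|\alpha|}\omega_L$ for $|\alpha|\le N+1$. If $L\le R$, the case $\alpha=0$ gives the claim. If $L>R$, subtract from $v\mapsto\psi_{-l}(x-v)$ its Taylor polynomial of degree $N$ at $v=0$, which does not change the integral against $b$. For $|v|\le R$, the remainder is at most a constant times
\[(R/L)^{N+1}\sup_{|w|\le R}\omega_L(x-w)\lesssim(R/L)^{N+1}\omega_L(x-v).\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{prop:blocks}: Decomposition of the kernel}\label{sec:blocks}

Fix $j$ and write $K:=K_j$. We have $s>N+n/2$ by \eqref{order}. Hence \eqref{weighted} and the Cauchy--Schwarz inequality in $v$ give, for $|\alpha|\le N$ and $R\ge1$,
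\begin{align}
\Big\|\int_{\Rn}(1+|v|)^N|K(v,\cdot)|\,dv\Big\|_{L^2}&\lesssim1,\label{whole}\\
\Big\|\int_{|v|>R}|v|^{|\alpha|}|K(v,\cdot)|\,dv\Big\|_{L^2}&\lesssim R^{|\alpha|+n/2-s}.\label{tail}
\end{align}

\subsection{Cancellation}\label{sec:cancel}
We first show that $K$ satisfies \eqref{cancel}. By \eqref{whole}, the functions $\mu_\alpha(u):=\int v^\alpha K(v,u)\,dv$, $|\alpha|\le N$, belong to $L^2$. Arguing by induction, we fix $|\alpha|\le N$ and assume that $\mu_\beta=0$ whenever $|\beta|<|\alpha|$.

Let $f_1,\dots,f_m\in\Sz$. By the definition of $\Theta$,
$$U_K(f_1,\dots,f_m)=T_{\sigma(2^j\cdot)}(\Ga_1f_1,\dots,\Ga_1f_m)-T_{\sigma(2^j\cdot)}(\Ga_{-2}f_1,\dots,\Ga_{-2}f_m).$$
Dilations and the operators $\Ga_k$ preserve $\Sz$, so \eqref{moments} implies that $x^\alpha U_K(f_1,\dots,f_m)(x)$ has integral zero. Substitute $x=y+v$ and expand $(y+v)^\alpha$. The induction hypothesis and Plancherel's theorem give
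\begin{align*}
0&=\iiint(y+v)^\alpha K(v,u)f_1(y)\prod_{i=2}^mf_i(y-u_i)\,dv\,du\,dy\\
&=\iint\mu_\alpha(u)f_1(y)\prod_{i=2}^mf_i(y-u_i)\,du\,dy\\
&=\int\wh{\mu_\alpha}(\xi_2,\dots,\xi_m)\,\wh{f_1}(-\xi_2-\dots-\xi_m)\prod_{i=2}^m\wh{f_i}(\xi_i)\,d\xi_2\cdots d\xi_m .
\end{align*}
The triple integral converges absolutely, by \eqref{whole}, the Cauchy--Schwarz inequality in $u$, and the rapid decay of $f_1$.

Take closed balls $B_2,\dots,B_m$ such that neither these balls nor their sum $B_2+\dots+B_m$ contains the origin. Choose $\wh{f_1}\in C_c^\infty(\Rn\setminus\{0\})$ equal to $1$ on $-(B_2+\dots+B_m)$. For $i\ge2$, let $\wh{f_i}$ be any smooth function supported in $B_i$. All these $f_i$ lie in $\Sz$, and the identity above shows that $\wh{\mu_\alpha}=0$ almost everywhere on $B_2\times\dots\times B_m$. Countably many such products cover $(\Rn)^{m-1}$ up to a null set. Hence $\mu_\alpha=0$.

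\subsection{Truncation}\label{sec:truncate}
Monomials are linearly independent on the unit ball. We can therefore fix bounded functions $\varphi_\beta$, $|\beta|\le N$, supported in that ball, such that for $|\alpha|\le N$ the integral $\int v^\alpha\varphi_\beta(v)\,dv$ is $1$ if $\alpha=\beta$ and $0$ otherwise. For $R\ge1$ and $|u|\le R$ define
$$K^R(v,u):=\chi_{\{|v|\le R\}}K(v,u)+\sum_{|\beta|\le N}R^{-n-|\beta|}\varphi_\beta(v/R)\int_{|w|>R}w^\beta K(w,u)\,dw,$$
and let $K^R(v,u):=0$ for $|u|>R$. If $|\alpha|\le N$, then $\int v^\alpha K^R(v,u)\,dv=\mu_\alpha(u)=0$ for almost every $u$ with $|u|\le R$. Thus $K^R$ is an $R$-block.

By \eqref{weighted}, the part of $K$ outside $\{|v|\le R,\ |u|\le R\}$ has $L^2$ norm $\lesssim R^{-s}$. By \eqref{tail}, the term of index $\beta$ has $L^2$ norm $\lesssim R^{-n/2-|\beta|}R^{|\beta|+n/2-s}=R^{-s}$. So $\|K-K^R\|_{L^2}\lesssim R^{-s}$. The proposition follows on taking $K_{j,0}:=K^1$ and $K_{j,r}:=K^{2^r}-K^{2^{r-1}}$ for $r\ge1$.\qed

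\section{Proof of Proposition \ref{prop:local}: The local estimate}\label{sec:local}

We may assume that $R^\kappa\|K\|_{L^2}=1$. Put
$$L:=2^l,\qquad G:=U_{|K|}(|f_1|,\dots,|f_m|),\qquad g:=\Av_RG .$$
Convolving $U_K(f_1,\dots,f_m)$ with a function amounts to convolving $K$ with it in the variable $v$. Lemma \ref{lem:taylor}, applied to $K(\cdot,u)$ for almost every $u$, therefore gives
$$|\La_{-l}U_K(f_1,\dots,f_m)|\lesssim(1+L/R)^{-N-1}\,\omega_L\ast G .$$
By Minkowski's inequality, $\Av_R(\omega_L\ast G)\le\omega_L\ast g$. Since $\delta=N+1-(n/t-n)$, it remains to prove that
\begin{equation}\label{last}
\omega_L\ast g(x)\lesssim(1+L/R)^{n/t-n}\MM_tF(x).
\end{equation}

Let $|y-z|<R$. By the support condition on $K$, the values of $G$ on $B(y,R)$ depend only on the values of the $f_i$ on $B(z,4R)$. Lemma \ref{lem:young} and \eqref{Peetre} thus yield
\begin{equation}\label{gF}
g(y)\lesssim R^{-n/2}\|K\|_{L^2}\prod_{i=1}^m\|f_i\|_{L^{q_i}(B(z,4R))}\lesssim R^\kappa\|K\|_{L^2}F(z)=F(z).
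\end{equation}
We use this in two ways. For all $x,y\in\Rn$, it gives $g(x-y)\lesssim F(x-y)$. Also, averaging its $t$-th power over $z$,
$$g(x-y)^t\lesssim\frac1{|B(x-y,R)|}\int_{B(x-y,R)}F^t\le(1+|y|/R)^n\,\MM_tF(x)^t .$$
Write $g=g^tg^{1-t}$, and apply the first bound to $g^t$ and the second to $g^{1-t}$. As $1+|y|/R\le(1+L/R)(1+|y|/L)$, we obtain
$$\omega_L\ast g(x)\lesssim(1+L/R)^{n/t-n}\,\MM_tF(x)^{1-t}\int_{\Rn}\frac{F(x-y)^t}{L^n(1+|y|/L)^{n+1}}\,dy .$$
Splitting the last integral into dyadic annuli shows that it is $\lesssim\MM(F^t)(x)=\MM_tF(x)^t$. This proves \eqref{last} and the proposition.\qed

\end{document}
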